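\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{hyp}[theorem]{Hypothesis}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\HH}{{\mathcal H}}

\title[Convex potentials and Martin boundaries]{On Schr\"odinger operators with convex potentials: Martin boundaries and heat kernel asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger operators, convex potentials, Martin boundary, heat kernel, intrinsic ultracontractivity}
\subjclass[2020]{31C35; 35J10, 35K08, 47D08}

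\begin{document}

\begin{abstract}
We classify the nonnegative solutions of the parabolic equation for $\A=\Delta-V$, where $V\ge0$ is an arbitrary convex function on an arbitrary convex domain of $\R^N$. The minimal solutions are always parametrized by $\R^N$.

When $V$ is confining, we prove that the minimal positive solutions of $\A u=\lambda u$, for $\lambda$ above the spectrum, correspond bijectively to the nonconstant gradient lines of the ground state, hence to the points of a sphere. We obtain the exact asymptotics of the heat kernel and of the Green function along these lines, and a necessary and sufficient condition for intrinsic ultracontractivity. If the lifetime of the lines is continuous, in particular if $V\asymp|x|^\beta$ on $\R^N$, the Martin compactification is a closed ball.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^N$ be a nonempty open convex set, the main case being $\Omega=\R^N$, and let $V:\Omega\to[0,\infty)$ be convex. We study the operator
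\[
\A\varphi(x)=\Delta\varphi(x)-V(x)\varphi(x),\qquad x\in\Omega,
\]
and its minimal (Dirichlet) heat kernel $k$.

For $V(x)=|x|^\beta$ with $\beta>2$, Davies and Simon \cite{DS} proved intrinsic ultracontractivity, that is,
\begin{equation}\label{IU}
k(t,x,y)\le C_t\,\phi(x)\phi(y),\qquad t>0,
\end{equation}
where $\phi$ is the ground state. Lorenzi and Rhandi \cite{LR} obtained the corresponding bound for $(1+|x|^\alpha)\Delta-|x|^\beta$, with $N>2$ and $0\le\alpha<2<\beta$, and deduced decay estimates for all eigenfunctions. Behind such bounds lies a more precise question: what does the normalized kernel converge to as $y$ goes to infinity, and along which sequences? This is the problem of finding the Martin boundaries of $\A$, and with them all positive solutions of $D_su=\A u$ and of $\A u=\lambda u$.

For $V=0$ on the whole space the parabolic answer goes back to Widder \cite{W44,W63}; see \cite{KT,LZ} for extensions. Elliptic Martin boundaries are known for bounded Lipschitz domains \cite{HW}, under negative curvature \cite{An} and for periodic operators (see the survey \cite{P}). For potentials which grow at infinity, the explicit results we know of rely on symmetry, separation of variables or closed formulas. They concern radial potentials \cite{M86}, operators in product or skew product form \cite{M90,MT17,MT22}, Ornstein--Uhlenbeck operators \cite{COR}, and small perturbations of these. Under \eqref{IU}, Murata \cite{M07} reduced the parabolic problem to the elliptic one. The general two-sided kernel bounds of \cite{BK,CW} have different constants in the two exponents, so they do not determine limits of ratios.

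We show that convexity alone suffices. Assume that $0\in\Omega$ and consider the equation
\[
\gamma'(t)=-2\nabla\log k(t,0,\gamma(t)).
\]
For each $v\in\R^N$ it has exactly one maximal solution $\gamma_v$ leaving the origin with velocity $v$. Let $T(v)\le\infty$ be its lifetime. Our first main result (Proposition \ref{prop-K} and Theorem \ref{thm-par}) is that the limits
\[
K_v(s,x)=\lim_{t\uparrow T(v)}\frac{k(t+s,x,\gamma_v(t))}{k(t,0,\gamma_v(t))}
\]
exist, and that every nonnegative solution of $D_su=\A u$ in $(-\infty,\tau)\times\Omega$, $\tau>0$, is given for $s<0$ by
\[
u(s,x)=\int_{\R^N}K_v(s,x)\,d\mu(v)
\]
with a unique finite measure $\mu$. No growth, smoothness or boundary condition is imposed. For the heat equation on $\R^N$ one finds Widder's kernels $e^{v\cdot x/2+|v|^2s/4}$.

Suppose next that $V$ is confining, and let $\lambda_0$ be the largest eigenvalue of $\A$. The nonconstant solutions $\sigma_\theta$ of $\sigma'=-2\nabla\log\phi(\sigma)$ are labelled by the points $\theta$ of a level set $\Sigma$ of $\phi$, which is a topological sphere. Our second main result (Theorem \ref{thm-ell}) states that, for $\lambda>\lambda_0$, the Green function satisfies
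\[
G_\lambda(x,\sigma_\theta(t))\sim e^{-(\lambda-\lambda_0)t}\phi(\sigma_\theta(t))\,P_\theta(x)
\]
as $t$ tends to the lifetime $S(\theta)$ of $\sigma_\theta$, and that each nonnegative solution of $\A u=\lambda u$ equals $\int_\Sigma P_\theta\,d\nu(\theta)$ for a unique measure $\nu$. Theorem \ref{thm-asy} gives the corresponding limits for the heat kernel and for all eigenfunctions. These statements hold for every confining convex potential.

When $S$ is continuous, the Martin compactification is a closed ball and all its boundary points are minimal. We do not decide whether continuity can be dispensed with here. It holds if $V$ grows fast enough, if $V$ grows at most quadratically on $\R^N$, and if $V$ is comparable on $\R^N$ to any radial function (Corollary \ref{cor-expl}). For regular potentials of order $\beta>2$, the boundary is that of the geodesics of the Agmon metric (Theorem \ref{thm-Agmon}).

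We also find the exact time from which \eqref{IU} holds (Theorem \ref{thm-IU}). In particular, for convex potentials a lower bound on the growth is enough for \eqref{IU}, whereas the general nonradial criteria of \cite{DS,AT,SO} also require an upper bound.

The proofs rest on the log-concavity theorem of Brascamp and Lieb \cite{BL}. The idea of comparing a diffusion coming from infinity with a non-expansive flow is due to Bansaye \cite{B}, and flows along the logarithmic gradient of a solution of a heat equation were used by Kim and Milman \cite{KM} to construct transport maps. Here the comparison is made after an Appell transformation, which turns an infinite time horizon into a finite one. The passage to the ground state uses Wang's Harnack inequality \cite{Wa}.

Section \ref{sect-2} treats the parabolic equation. Section \ref{sect-3} deals with confining potentials and ends with an application to operators with unbounded diffusion. Two facts on diffusions with monotone drift are proved in the appendix.

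\begin{notation}
We write $B_r$ for the ball of radius $r$ centred at $0$, $g_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, and $Z$ for a standard Gaussian vector in $\R^N$. Measures are nonnegative and Borel. The positive constants $c,C$ may change from line to line. A curve or sequence \emph{escapes} if it eventually leaves each compact subset of $\Omega$.

Since $V$ is locally Lipschitz, solutions are classical, and we use interior Schauder estimates and local Harnack inequalities freely. We set $k(t,\cdot,\cdot)=0$ for $t\le0$. For $t>0$ we have $0<k(t,x,y)\le g_t(x-y)$. By comparison with half-spaces, $k(t,x,y)\to0$ as $y$ escapes, locally uniformly in $t>0$. A nonnegative solution is \emph{minimal} if every nonnegative solution below it is a multiple of it.
\end{notation}

\section{Representation results}\label{sect-2}
We assume that $0\in\Omega$ and set
\[
h(t,x)=k(t,0,x),\qquad b(t,x)=-2\nabla\log h(t,x).
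\]
Extend $V$ by $+\infty$ outside $\Omega$. If $\xi$ is a Brownian bridge from $0$ to $0$ on $[0,t]$ for the generator $\Delta$, then
\begin{equation}\label{FK}
\frac{k(t,x,y)}{g_t(x-y)}=\E\exp\Big(-\int_0^tV\big(x+\tfrac rt(y-x)+\xi_r\big)dr\Big).
\end{equation}
Marginals of log-concave functions are log-concave. Hence, as in \cite[Sect.~6]{BL},
\begin{equation}\label{BL}
x\mapsto k(t,x,y)e^{|x|^2/4t}\quad\text{is log-concave in }\Omega.
\end{equation}
In particular,
\begin{equation}\label{mono}
(b(t,x)-b(t,y))\cdot(x-y)\ge\frac{|x-y|^2}{t},\qquad t>0,\ x,y\in\Omega.
\end{equation}

\subsection{Preliminary results on rays and bridges}

\begin{proposition}\label{prop-rays}
For each $v\in\R^N$ there is a unique maximal solution $\gamma_v:(0,T(v))\to\Omega$ of $\gamma'=b(t,\gamma)$ such that $\gamma_v(t)/t\to v$ as $t\downarrow0$. Moreover:
\begin{enumerate}[\rm(i)]
\item $T$ is lower semicontinuous, $\gamma_v$ escapes if $T(v)<\infty$, and the map $(t,v)\mapsto(t,\gamma_v(t))$ is a homeomorphism from $\{0<t<T(v)\}$ onto $(0,\infty)\times\Omega$;
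\item $|\gamma_v(t)-\gamma_{v'}(t)|/t$ is nondecreasing in $t$, hence not less than $|v-v'|$;
\item if $v_n\to v$, $T(v_n)>t$ and $(\gamma_{v_n}(t))$ is bounded, then $T(v)\ge t$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1.} Write $h/g_t=\varrho=e^{-\Psi}$. By \eqref{FK}, $0\le\Psi\le Ct$ on a fixed ball around $0$ for small $t$. Since $\Psi$ is convex in $x$, we get $|\nabla\Psi|\le Ct$ on a smaller ball. The function $f(s,z)=(\varrho(ts,\sqrt tz)-1)/t$ is bounded on $[1/2,1]\times B_2$, uniformly for small $t$, and solves
\[
D_sf=\Delta f-s^{-1}z\cdot\nabla f-V(\sqrt tz)(1+tf).
\]
Schauder estimates give $|D^2\varrho|\le C$, and thus $|D^2\Psi|\le C$, for $|x|\le\sqrt t$. In terms of $w=\gamma/t$ our equation reads
\begin{equation}\label{w}
w'=2t^{-1}\nabla\Psi(t,tw).
\end{equation}
For small $t$ and $|w|\le t^{-1/2}$, the right-hand side is bounded and uniformly Lipschitz in $w$. Existence, uniqueness and continuous dependence on $v=w(0)$ follow, and so do the first two assertions in (i). Property (ii) follows from \eqref{mono}.

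\emph{Step 2.} Along any solution of $\gamma'=b(r,\gamma)$ we have
\begin{equation}\label{hdec}
\frac d{dr}\log h(r,\gamma(r))=\Delta\log h-|\nabla\log h|^2-V\le0.
\end{equation}
So the solution through $(t,y)$ satisfies $h(r,\gamma(r))\ge h(t,y)$ for $r<t$, and therefore exists on $(0,t]$. It tends to $0$ as $r\downarrow0$, because $h\le g_r$. By \eqref{w}, $\gamma(r)/r$ then has a limit. The map in (i) is thus a continuous bijection between open subsets of $\R^{N+1}$, hence a homeomorphism.

\emph{Step 3.} Concavity of $\log h$ gives $(|\gamma|^2)'\ge4\log h(r,0)-4\log h(r,\gamma)$. Integrating and using \eqref{hdec}, we obtain for $0<r<t$
\[
4(t-r)\log h(r,\gamma(r))\ge4\int_r^t\log h(s,0)\,ds-|\gamma(t)|^2.
\]
In the situation of (iii), the sequence $(\gamma_{v_n}(r))$ therefore has a cluster point in $\Omega$. By (i), $T(v)>r$.
\end{proof}

We call the curves $\gamma_v$ \emph{rays}, and denote by $\mathsf v(t,y)$ the vector $v$ with $\gamma_v(t)=y$. For $0<t<T(v)$ let
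\[
K_{t,v}(s,x)=\frac{k(t+s,x,\gamma_v(t))}{h(t,\gamma_v(t))},\qquad s\in\R,\ x\in\Omega.
\]
The \emph{bridge} ending at $(t,\gamma_v(t))$ is the Markov process $(X_r)_{0<r<t}$ whose joint density at times $r_1<\dots<r_n$ is
\begin{equation}\label{fdd}
h(r_1,x_1)\prod_{j=2}^nk(r_j-r_{j-1},x_{j-1},x_j)\;u(-r_n,x_n),
\end{equation}
with $u=K_{t,v}$. Let $\Lambda_r^{t,v}$ be the law of $X_r/r$, let $\mathcal W$ be the $L^1$-Wasserstein distance, and put $e(r,t)=\sqrt{2(1/r-1/t)}$.

\begin{lemma}\label{lem-bridge}
For $0<r<t<T(v)$ and $\rho>0$,
\begin{equation}\label{tube}
\PP\big(|X_r-\gamma_v(r)|>\rho\big)\le\PP\big(r\,e(r,t)|Z|>\rho\big).
\end{equation}
If also $t'<T(v')$ and $r\le s<\min\{t,t'\}$, then
\begin{equation}\label{wass}
\mathcal W(\Lambda_r^{t,v},\Lambda_r^{t',v'})\le\frac{|\gamma_v(s)-\gamma_{v'}(s)|}{s}+\sqrt N\big(e(s,t)+e(s,t')\big).
\end{equation}
\end{lemma}

\begin{proof}
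Run backwards, the bridge passes from $(s,x)$ to $(r,z)$ with density $h(r,z)k(s-r,z,x)/h(s,x)$, which has total mass one. It is therefore the diffusion with generator $\Delta-b(r,\cdot)\cdot\nabla$, and it stays in $\Omega$. In the time $\tau=1/r-1/t$, the process $Y_\tau=X_r/r$ solves
\[
dY=-F(\tau,Y)\,d\tau+\sqrt2\,dW,\qquad F(\tau,w)=r\,(b(r,rw)-w),
\]
where $W$ is a standard Brownian motion. The curve $\gamma_v(r)/r$ solves the same equation without noise, and $F$ is monotone by \eqref{mono}. So \eqref{tube} follows from Proposition \ref{prop-A1}(ii). By Proposition \ref{prop-A1}(i), the left-hand side of \eqref{wass} does not exceed its value at $r=s$, which is estimated by \eqref{tube}.
\end{proof}

\begin{lemma}\label{lem-dom}
Let $\CC\subset\R^N$ be compact and $0<r<t_0<\inf_\CC T$. Then
\begin{equation}\label{dom}
K_{t,v}(s,x)\le Ce^{C(|x|+|s|)},\qquad v\in\CC,\ t_0\le t<T(v),\ s\ge-r,\ x\in\Omega.
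\end{equation}
\end{lemma}

\begin{proof}
Fix $r'\in(r,t_0)$. By \eqref{tube}, the variable $X_{r'}$, whose density is $h(r',\cdot)K_{t,v}(-r',\cdot)$, lies in a fixed compact subset of $\Omega$ with probability at least $c$. Also $K_{t,v}(0,0)=1$. Harnack's inequality in $(-t_0,\infty)\times\Omega$ now gives $c\le K_{t,v}(-r,\cdot)\le C$ on a ball around $0$. The concave function $\log K_{t,v}(-r,\cdot)$ thus has bounded value and gradient at $0$, and \eqref{dom} follows for $s=-r$. For $s>-r$ use the semigroup law and $k(\tau,x,y)\le g_\tau(x-y)$.
\end{proof}

\subsection{Proof of the representation formula}

\begin{proposition}\label{prop-K}
For each $v\in\R^N$ there is a solution $K_v$ of $D_su=\A u$ in $\R\times\Omega$ such that $K_{t_n,v_n}\to K_v$ locally uniformly whenever $v_n\to v$, $t_n<T(v_n)$ and $t_n\to T(v)$. It satisfies $K_v(0,0)=1$, vanishes for $s\le-T(v)$, is positive for $s>-T(v)$, and
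\begin{equation}\label{semi}
K_v(s,x)=\int_\Omega k(s+r,x,y)K_v(-r,y)\,dy,\qquad0<r<T(v),\ s>-r.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop-rays}(i), the poles $(-t_n,\gamma_{v_n}(t_n))$ leave every compact subset of $\R\times\Omega$. Harnack's inequality for $s<0$ and Lemma \ref{lem-dom} show that the sequence $(K_{t_n,v_n})$ is eventually bounded on each compact set. So every subsequence has a further subsequence converging to a solution $K$. Clearly $K=0$ for $s\le-T(v)$.

Let $0<r<T(v)$. Letting $s\uparrow T(v)$ in \eqref{wass}, we see that $(\Lambda_r^{t_n,v_n})$ is a Cauchy sequence. Note that $e(s,T(v))\to0$ whether $T(v)$ is finite or not. By \eqref{dom} and dominated convergence, $h(r,\cdot)K(-r,\cdot)$ is a probability density, namely that of the limit of the laws of $X_r$, and $K$ satisfies \eqref{semi}. This determines $K$ and proves that it is positive for $s>-T(v)$. Interlacing two sequences shows that $K$ depends only on $v$.
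\end{proof}

We set $K_{T(v),v}=K_v$. Estimates \eqref{tube} and \eqref{dom} persist for $t=T(v)$, and $K_v$ is a Borel function of $v$. Let $\HH$ be the cone of nonnegative solutions of $D_su=\A u$ in $(-\infty,0)\times\Omega$ such that
\[
\|u\|:=\sup_{r>0}\int_\Omega h(r,x)u(-r,x)\,dx<\infty.
\]
Since $k$ is the minimal heat kernel, every nonnegative solution satisfies
\begin{equation}\label{exc}
\int_\Omega k(r,x,y)u(s-r,y)\,dy\le u(s,x),\qquad r>0.
\end{equation}
In particular $\|u\|\le u(0,0)$ if $u$ is a solution up to some positive time. So, after a translation in time, the following theorem applies to all nonnegative ancient solutions.

\begin{theorem}\label{thm-par}
The map $\mu\mapsto\int_{\R^N}K_v\,d\mu(v)$ is a bijection from the finite measures on $\R^N$ onto $\HH$. In particular, the minimal elements of $\HH$ are exactly the multiples of the functions $K_v$, no two of which are proportional.
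\end{theorem}

\begin{proof}
By Harnack's inequality the functions $K_v$ are locally bounded in $(-\infty,0)\times\Omega$, uniformly in $v$. Hence $u=\int K_v\,d\mu$ is a solution. Moreover $\int h(r,\cdot)u(-r,\cdot)\,dx=\mu(\{T>r\})$, so $\|u\|=\mu(\R^N)$.

Conversely, fix $u\in\HH$ with $\|u\|=1$. By \eqref{exc} we can form Doob's conditioned process $(X_r)_{0<r<\zeta}$ (see \cite{Do}). Its lifetime $\zeta$ lies in $(0,\infty]$, and its joint densities on $\{\zeta>r_n\}$ are given by \eqref{fdd}. We divide the argument into three steps.

\emph{Step 1.} We attach a ray to almost every path. Let $\zeta_n$ be the largest number $j2^{-n}<\zeta$ with $j\in\{0,\dots,4^n\}$. For $n$ so large that $\zeta_n>0$, put $\mathbf v_n=\mathsf v(\zeta_n,X_{\zeta_n})$. By \eqref{fdd} and the Markov property, conditionally on $\zeta$ and $X_{\zeta_n}$ the path before $\zeta_n$ is the bridge ending at $(\zeta_n,X_{\zeta_n})$. By \eqref{tube}, the variables
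\[
D_n=\zeta_n^{-1}|\gamma_{\mathbf v_{n+1}}(\zeta_n)-\gamma_{\mathbf v_n}(\zeta_n)|=\zeta_n^{-1}|\gamma_{\mathbf v_{n+1}}(\zeta_n)-X_{\zeta_n}|
\]
therefore satisfy $\E[D_n\,|\,\zeta]\le\sqrt N\,e(\zeta_n,\zeta_{n+1})$. For each value of $\zeta$, finite or not, this is $O(2^{-n/2})$. Hence $\sum D_n<\infty$ almost surely. By Proposition \ref{prop-rays}(ii), $\mathbf v_n$ converges to some $\mathbf v$, and $\gamma_{\mathbf v_n}(r)$ converges for each $r<\zeta$. By Proposition \ref{prop-rays}(iii), $\zeta\le T(\mathbf v)$.

\emph{Step 2.} We show that the law $\mu$ of $\mathbf v$ represents $u$. For $f\in C_c(\Omega)$ and $r>0$, the bridge property gives
\[
\E[f(X_r);\,r<\zeta_n]=\E\Big[\int_\Omega f(x)h(r,x)K_{\zeta_n,\mathbf v_n}(-r,x)\,dx;\,r<\zeta_n\Big].
\]
The inner integral is bounded by $\|f\|_\infty$. Letting $n\to\infty$ and using Proposition \ref{prop-K}, we get $u=\E K_{\zeta,\mathbf v}$ almost everywhere. For $t<T(v)$ the function $K_{t,v}$ is a multiple of a fundamental solution. So, for $0\le\varphi\in C_c^\infty((-\infty,0)\times\Omega)$,
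\[
0=\iint u\,(-D_s-\A)\varphi\,dx\,ds=\E\bigg[\frac{\varphi(-\zeta,\gamma_{\mathbf v}(\zeta))}{h(\zeta,\gamma_{\mathbf v}(\zeta))};\,\zeta<T(\mathbf v)\bigg].
\]
Thus $\zeta=T(\mathbf v)$ almost surely, and $u=\int K_v\,d\mu$ everywhere by continuity.

\emph{Step 3.} Suppose that also $u=\int K_v\,d\mu'$. By \eqref{fdd}, the law of $X$ is the $\mu'$-mixture of the laws associated with the functions $K_v$. Under the law associated with $K_v$ we have $\zeta=T(v)$ and, by Proposition \ref{prop-rays}(ii) and \eqref{tube},
\[
\E|\mathbf v_n-v|\le\zeta_n^{-1}\E|X_{\zeta_n}-\gamma_v(\zeta_n)|\le\sqrt N\,e(\zeta_n,T(v))\to0.
\]
So $\mathbf v=v$ almost surely under that law. Hence $\mu'$ is the law of $\mathbf v$, that is, $\mu'=\mu$. The assertion on minimal elements follows because the bijection is additive.
\end{proof}

\begin{corollary}
Zero is the only nonnegative solution in $(0,\tau)\times\Omega$ which tends to $0$ locally uniformly as $s\downarrow0$ if and only if $T\equiv\infty$.
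\end{corollary}

\begin{proof}
If $T(v)<\infty$, then $K_v(s-T(v),x)$ is a nonzero solution of this kind. If $T\equiv\infty$, extend such a solution by zero to $s\le0$, translate it in time and apply Theorem \ref{thm-par}. Since each $K_v$ is positive everywhere, the representing measure vanishes.
\end{proof}

\section{Heat kernel asymptotics and the Martin boundary}\label{sect-3}
In this section we add the following assumption, which is void when $\Omega$ is bounded.

\begin{hyp}
$V_-(r):=\inf\{V(x):x\in\Omega,\ |x|\ge r\}$ tends to $\infty$ as $r\to\infty$.
\end{hyp}

The Dirichlet realization of $\A$ then has eigenvalues $0>\lambda_0>\lambda_1\ge\cdots$. Every eigenfunction $\psi$ satisfies
\begin{equation}\label{decay}
|\psi(x)|\le C\exp\big(-c|x|\sqrt{V_-(|x|/2)}\big).
\end{equation}
Indeed, let $|x|$ be large and $\kappa^2=V_-(|x|/2)/2$. The bounded function $|\psi|$, extended by zero, is a subsolution of $\Delta-\kappa^2$ in $x+B_{|x|/2}$, and we compare it there with a multiple of $y\mapsto\sum_i\cosh\kappa(y_i-x_i)$.

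The $L^2$-normalized ground state $\phi>0$ is log-concave, by \eqref{BL} with $t\to\infty$. We place the origin at a maximum point of $\phi$ and set $U=\log(\phi(0)/\phi)$. This is a convex $C^2$ function whose sublevel sets are compact in $\Omega$. The \emph{gradient line} through $z\in\Omega$ is the maximal solution of
\[
\sigma_z'=2\nabla U(\sigma_z),\qquad\sigma_z(0)=z.
\]
It is defined on an interval $(-\infty,S(z))$, and $S$ is lower semicontinuous. For $t\ge0$ the map $\Phi_tz=\sigma_z(-t)$ is non-expansive, and its range is $\{S>t\}$. Since $x\cdot\nabla U(x)\ge U(x)$ and $U$ increases along gradient lines,
\begin{equation}\label{speed}
|\sigma_z|'\ge\frac{2U(\sigma_z)}{|\sigma_z|}\quad(z\ne0),\qquad U(\Phi_ty)\le\frac{|y|^2}{4t}.
\end{equation}

Let $d\pi=\phi^2dx$ and
\[
q(t,x,y)=\frac{e^{-\lambda_0t}k(t,x,y)}{\phi(x)\phi(y)},\qquad\delta(t,x)=\log q(t,x,0),
\]
so that $b=2\nabla U-2\nabla\delta$. The function $q$ is the transition density, with respect to $\pi$, of the conservative diffusion $dY=-2\nabla U(Y)\,dt+\sqrt2\,dW$. We denote its semigroup by $Q_t$. By Proposition \ref{prop-A1},
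\begin{equation}\label{tube2}
\PP_y\big(|Y_t-\Phi_ty|>\rho\big)\le\PP\big(\sqrt{2t}\,|Z|>\rho\big).
\end{equation}
Since $\int q(t+1,\cdot,y)\,d\pi=1$, Harnack's inequality gives, for $\varepsilon>0$ and compact $\CC\subset\Omega$,
\begin{equation}\label{qbdd}
q(t,x,y)\le C,\qquad t\ge\varepsilon,\ x\in\CC,\ y\in\Omega.
\end{equation}
Applying Proposition \ref{prop-A2} to $q(\varepsilon,\cdot,0)$, we deduce that
\begin{equation}\label{ham}
|\nabla\delta(t,x)|^2\le\frac2t\,\big(C_\varepsilon-\delta(t,x)\big),\qquad t\ge2\varepsilon,\ x\in\Omega.
\end{equation}

\subsection{Gradient lines and rays}
The noise has size $\sqrt t$, so we need distinct gradient lines to separate faster than that. This will follow from the next lemma.

\begin{lemma}\label{lem-sep}
If $t$ is large enough and $|\Phi_tx|,|\Phi_ty|\le t^{2/3}$, then
\[
2(\nabla U(x)-\nabla U(y))\cdot(x-y)\ge\frac2{3t}|x-y|^2-t^{-2}|x-y|.
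\]
\end{lemma}

\begin{proof}
The function $F=q(1,\cdot,0)-1$ is bounded and has $\pi$-mean zero, so $\|Q_sF\|_{L^2(\pi)}\le Ce^{-(\lambda_0-\lambda_1)s}$. Let $f=Q_{t/2-1}F$. By \eqref{wang} with $p=2$,
\[
f(z)^2\le e^{2|z-z'|^2/t}\,Q_{t/4}\big[(Q_{t/4-1}F)^2\big](z').
\]
Integrating over $z'$ in a fixed ball with respect to $\pi$, we get $f(z)^2\le C\exp(Ct^{1/3}-ct)$ for $|z|\le2t^{2/3}$. Since $f$ is uniformly bounded, \eqref{tube2} gives $Q_t|f|(x)\le C\exp(-ct^{1/3})$. By Proposition \ref{prop-A2}, a bound of the same form holds for $|\nabla Q_tf(x)|$. As $q(3t/2,\cdot,0)=1+Q_tf$, it follows that $|\nabla\delta(3t/2,x)|\le t^{-2}/4$ for large $t$, and likewise at $y$. Now use \eqref{mono} at time $3t/2$.
\end{proof}

We say that a sequence $(t_n,z_n)$ is \emph{adapted} to $z\in\Omega$ if $z_n\to z$, $t_n<S(z_n)$ and $t_n\to S(z)$. The basic example is $z_n=z$, $t_n\uparrow S(z)$.

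\begin{proposition}\label{prop-Theta}
There is a locally bounded Borel bijection $\Theta:\Omega\to\R^N$ such that $T(\Theta z)=S(z)$ and $\mathsf v(t_n,\sigma_{z_n}(t_n))\to\Theta z$ for every sequence adapted to $z$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We construct $\Theta$. Let $z$ range over a compact set $\CC\subset\Omega$, let $0<2\varepsilon<\min\{1,\inf_\CC S\}$, and let $2\varepsilon\le t<S(z)$. The point $\Phi_{t-\varepsilon}\sigma_z(t)=\sigma_z(\varepsilon)$ stays in a compact subset of $\Omega$. So \eqref{tube2} yields
\[
q(t,\sigma_z(t),0)=\E_{\sigma_z(t)}\,q(\varepsilon,Y_{t-\varepsilon},0)\ge c(1+t)^{-N/2}.
\]
By \eqref{ham}, $|\sigma_z'(t)-b(t,\sigma_z(t))|\le Ct^{-2/5}$. Put $\Theta_tz=\mathsf v(t,\sigma_z(t))$ and $D(r)=|\gamma_{\Theta_tz}(r)-\sigma_z(r)|$. By \eqref{mono}, $(D/r)'\ge-Cr^{-7/5}$ almost everywhere, and $D(t)=0$. Together with Proposition \ref{prop-rays}(ii), this gives
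\begin{equation}\label{close}
|\Theta_tz-\Theta_rz|\le\frac{|\gamma_{\Theta_tz}(r)-\sigma_z(r)|}r\le C\big(r^{-2/5}-t^{-2/5}\big),\qquad2\varepsilon\le r\le t.
\end{equation}
Hence $\Theta z=\lim_{t\uparrow S(z)}\Theta_tz$ exists and defines a locally bounded Borel map. The convergence along adapted sequences follows from \eqref{close}, with $r$ close to $S(z)$, and from the continuity of $\Theta_r$. By Proposition \ref{prop-rays}(iii), $T(\Theta z)\ge S(z)$, and then
\begin{equation}\label{close2}
|\gamma_{\Theta z}(r)-\sigma_z(r)|\le Cr\big(r^{-2/5}-S(z)^{-2/5}\big).
\end{equation}
If $S(z)<\infty$, then $\sigma_z$ escapes as $r\uparrow S(z)$, and by \eqref{close2} so does $\gamma_{\Theta z}$. Thus $T(\Theta z)=S(z)$ in all cases.

\emph{Step 2.} We prove that $\Theta$ is injective. Suppose that $\Theta z=\Theta z'$ with $z\ne z'$. The two lines have the same lifetime $S$, and $D=|\sigma_z-\sigma_{z'}|$ is positive and nondecreasing. If $S<\infty$, then \eqref{close2} gives $D(t)\to0$, which is absurd. If $S=\infty$, it gives $D(t)=O(t^{3/5})$. But by Lemma \ref{lem-sep}, for large $t$,
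\[
D'\ge\frac{2D}{3t}-t^{-2}\ge\frac{5D}{8t}.
\]
So $D\ge ct^{5/8}$, again a contradiction.

\emph{Step 3.} We prove that $\Theta$ is onto. Fix $v$ and write $\gamma=\gamma_v$, $T=T(v)$. Since $\int k(t,x,y)\phi(x)\,dx=e^{\lambda_0t}\phi(y)$, we have
\begin{equation}\label{norm}
\frac{e^{-\lambda_0t}k(t+s,x,\gamma(t))}{\phi(\gamma(t))}=\frac{K_{t,v}(s,x)}{\int_\Omega K_{t,v}(0,y)\phi(y)\,dy}.
\end{equation}
By \eqref{dom} and \eqref{decay}, the denominator on the right has a finite positive limit as $t\uparrow T$. For $t$ close to $T$ it follows that $\delta(t,\gamma(t))\ge-C$ and $\E_{\gamma(t)}|Y_t|\le C$. By \eqref{ham} and \eqref{tube2},
\begin{equation}\label{gam}
|\gamma'(t)-2\nabla U(\gamma(t))|\le Ct^{-1/2},\qquad|\Phi_t\gamma(t)|\le C\sqrt t.
\end{equation}
Let $z_t=\Phi_t\gamma(t)$ and $D(r)=|\sigma_{z_t}(r)-\gamma(r)|$, so that $D(t)=0$. We estimate $D$ on $[r_0,t]$, with $r_0<T$ independent of $t$.

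If $T<\infty$, then \eqref{gam} and the monotonicity of $\nabla U$ give $D(r)\le C(t-r)$.

If $T=\infty$, take $r_0$ large. On any interval $[r,t]\subset[r_0,t]$ on which $D(s)\le s^{2/3}/2$, Lemma \ref{lem-sep} applies to $\gamma(s)$ and $\sigma_{z_t}(s)$, by \eqref{gam} and because $\Phi_s$ is non-expansive. It gives $(s^{-2/3}D)'\ge-Cs^{-7/6}$, whence $D(r)\le6C\sqrt r$. This is strictly less than $r^{2/3}/2$ if $r_0$ is large. By continuity the bound holds on all of $[r_0,t]$.

In both cases $\sigma_{z_t}(r)$ stays bounded as $t\uparrow T$, for each $r\in[r_0,T)$. By \eqref{speed}, it stays in a compact subset of $\Omega$ for each $r<T$. Hence $z_{t_n}\to z\in\Omega$ along some sequence $t_n\uparrow T$, and $z$ belongs to the range of $\Phi_r$ for each $r<T$. This means that $S(z)\ge T$. If $T<\infty$, then $|\sigma_z(r)-\gamma(r)|\le C(T-r)$ and $\gamma$ escapes, so $S(z)=T$. Thus $(t_n,z_{t_n})$ is adapted to $z$, and $\Theta z=\lim\mathsf v(t_n,\gamma(t_n))=v$.
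\end{proof}

Lemma \ref{lem-sep} also shows that $0$ is the only critical point of $U$. Therefore $\Sigma=\{U=1\}$, which bounds a convex body, is crossed exactly once by each nonconstant gradient line. The map $(\theta,r)\mapsto\sigma_\theta(r)$ is a homeomorphism from $\{\theta\in\Sigma,\ r<S(\theta)\}$ onto $\Omega\setminus\{0\}$.

\subsection{Asymptotics and the elliptic representation formula}
For $z\in\Omega$ we define
\[
H_z(s,x)=\frac{K_{\Theta z}(s,x)}{\int_\Omega K_{\Theta z}(0,y)\phi(y)\,dy}.
\]
This function is positive exactly for $s>-S(z)$.

\begin{theorem}\label{thm-asy}
Let $(t_n,z_n)$ be adapted to $z$ and let $y_n=\sigma_{z_n}(t_n)$. Then
\begin{equation}\label{kasy}
\lim_{n\to\infty}\frac{k(t_n+s,x,y_n)}{e^{\lambda_0t_n}\phi(y_n)}=H_z(s,x),
\end{equation}
locally uniformly in $\R\times\Omega$. If $\psi$ is an eigenfunction with eigenvalue $\lambda_j$, then
\[
\lim_{n\to\infty}e^{(\lambda_j-\lambda_0)t_n}\frac{\psi(y_n)}{\phi(y_n)}=\int_\Omega H_z(0,x)\psi(x)\,dx.
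\]
\end{theorem}

\begin{proof}
Formula \eqref{kasy} follows from \eqref{norm} and Propositions \ref{prop-K} and \ref{prop-Theta}. For the second formula, integrate \eqref{kasy} with $s=0$ against $\psi$. In both steps dominated convergence applies by \eqref{dom} and \eqref{decay}.
\end{proof}

From \eqref{kasy} we read off that moving along a gradient line amounts to a translation in time:
\begin{equation}\label{equi}
H_{\sigma_z(a)}(s,x)=e^{\lambda_0a}H_z(s-a,x),\qquad a<S(z).
\end{equation}

Fix $\lambda>\lambda_0$, and put $\omega=\lambda-\lambda_0$ and $G_\lambda=\int_0^\infty e^{-\lambda t}k\,dt$. The Martin compactification $\widehat\Omega$ is the compactification of $\Omega$ to whose boundary the functions $y\mapsto G_\lambda(x,y)/G_\lambda(0,y)$ extend continuously, the extensions separating boundary points. We come to the main result of this section.

\begin{theorem}\label{thm-ell}
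For $\theta\in\Sigma$, the function
\[
P_\theta(x)=\int_\R e^{-\lambda s}H_\theta(s,x)\,ds
\]
is a minimal positive solution of $\A u=\lambda u$, and the following hold.
\begin{enumerate}[\rm(i)]
\item If $(t_n,\theta_n)$ is adapted to $\theta$, with $\theta_n\in\Sigma$, and $y_n=\sigma_{\theta_n}(t_n)$, then $e^{\omega t_n}G_\lambda(\cdot,y_n)/\phi(y_n)\to P_\theta$ locally uniformly.
\item The map $\nu\mapsto\int_\Sigma P_\theta\,d\nu(\theta)$ is a bijection from the finite measures on $\Sigma$ onto the nonnegative solutions of $\A u=\lambda u$ in $\Omega$.
\item If $S:\Sigma\to(0,\infty]$ is continuous, then $\widehat\Omega=\Omega\sqcup\Sigma$ is homeomorphic to the closed unit ball, and all its boundary points are minimal. An escaping sequence $\sigma_{\theta_n}(t_n)$ converges in $\widehat\Omega$ if and only if $(\theta_n)$ converges.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1.} Let $\CC\subset\Omega$ be compact with nonempty interior. Let $y=\sigma_\theta(t)$, with $\theta\in\Sigma$ and $t>0$, lie outside a fixed compact connected neighbourhood of $\CC$ in $\Omega$. We claim that, uniformly in $\theta$ and $t$,
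\begin{equation}\label{lapl}
e^{-\lambda s}\,\frac{k(t+s,x,y)}{e^{\lambda_0t}\phi(y)}=e^{-\omega s}\phi(x)q(t+s,x,y)\le Ce^{-\omega|s|},\qquad s\in\R,\ x\in\CC.
\end{equation}
Put $I(r)=\int_\CC q(t-r,\cdot,y)\,d\pi$. Then $I\le1$, and $I(r)=0$ for $r\ge t$. By Harnack's inequality, $q(t+s,x,y)\le CI(-s-1)$ on $\CC$. So it suffices to show that $I(r)\le Ce^{-2\omega r}$ for $1\le r<t$.

For the bridge ending at $(t,y)$, the density of $X_r$ with respect to $\pi$ is
\[
q(r,0,\cdot)\,q(t-r,\cdot,y)/q(t,0,y).
\]
Here $q(t,0,y)\le C$ by \eqref{qbdd}. Also $q(r,0,\cdot)\ge c$ on $\CC$, because $q(r,0,\cdot)\to1$ locally uniformly as $r\to\infty$. Thus $I(r)\le C\,\PP(X_r\in\CC)$.

The quotient $U(x)/|x|$ is bounded away from zero on $\{U\ge1\}$, and tends to $\infty$ with $|x|$ by \eqref{decay}. By \eqref{speed}, for each $L$ we have $|\sigma_\theta(r)|\ge Lr-C_L$. By \eqref{close}, the same holds for the ray through $(t,y)$. Now \eqref{tube} gives
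\[
\PP(X_r\in\CC)\le\PP\big(\sqrt{2r}\,|Z|\ge Lr-C_L'\big)\le Ce^{-2\omega r}
\]
if $L$ is large. This proves \eqref{lapl}.

Assertion (i) follows from \eqref{kasy} by dominated convergence. It also follows that the functions $P_\theta$ are positive solutions, locally bounded uniformly in $\theta$. Hence $\int P_\theta\,d\nu$ is a solution for every finite $\nu$.

\emph{Step 2.} Let $u\ge0$ solve $\A u=\lambda u$. Then $e^{\lambda s}u\in\HH$. The inverse of the Borel bijection $\Theta$ is Borel. So, by Theorem \ref{thm-par}, there is a unique measure $m$ on $\Omega$ such that
\begin{equation}\label{rep}
e^{\lambda s}u(x)=\int_\Omega H_z(s,x)\,dm(z),\qquad s<0,
\end{equation}
and $\int H_z(0,0)\,dm<\infty$. Since $\Theta$ is locally bounded, \eqref{dom} shows that $H_z(0,0)$ is locally bounded away from zero. Thus $m$ is finite on compact sets.

Replace $s$ by $s-a$ in \eqref{rep}, with $a>0$. The points with $S(z)\le a$ do not contribute, and for the others we use \eqref{equi}. The uniqueness of $m$ gives
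\[
m(E)=e^{\omega a}m(\Phi_aE)\qquad\text{for all Borel sets }E\subset\Omega.
\]
Hence $m(\{0\})=0$ and, in the coordinates $(\theta,r)$, the measure $e^{-\omega r}dm$ is invariant under negative translations of $r$. Therefore
\begin{equation}\label{prod}
dm=e^{\omega r}\,dr\,d\nu(\theta)\qquad\text{on }\{r<S(\theta)\},
\end{equation}
for a finite measure $\nu$ on $\Sigma$. For any measure of this form, \eqref{equi} gives, for $s<0$,
\[
\int_\Omega H_z(s,x)\,dm=\int_\Sigma\int_{-\infty}^{S(\theta)}e^{\lambda r}H_\theta(s-r,x)\,dr\,d\nu=e^{\lambda s}\int_\Sigma P_\theta(x)\,d\nu.
\]
So $u=\int P_\theta\,d\nu$. The same identity shows that the uniqueness of $m$ implies that of $\nu$. This proves (ii), and with it the minimality of $P_\theta$.

\emph{Step 3.} Let $S$ be continuous on $\Sigma$. The map
\[
0\mapsto0,\qquad\sigma_\theta(r)\mapsto\frac{1+e^{-S(\theta)}}{1+e^{-r}}\,\frac\theta{|\theta|}
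\]
is a homeomorphism from $\Omega$ onto $B_1$. If $y_n=\sigma_{\theta_n}(t_n)$ escapes and $\theta_n\to\theta$, then $t_n\to S(\theta)$. By (i), $G_\lambda(\cdot,y_n)/G_\lambda(0,y_n)\to P_\theta/P_\theta(0)$. By (ii), different points $\theta$ give different limits. Since $\Sigma$ is compact, (iii) follows.
\end{proof}

\subsection{Heat kernel estimates}
Define
\[
t_*=\inf\{t>0:\text{the set }\{S>t\}\text{ is bounded}\}\in[0,\infty].
\]

\begin{theorem}\label{thm-IU}
If $\tau>2t_*$, there is $C_\tau>0$ such that
\[
C_\tau^{-1}e^{\lambda_0t}\phi(x)\phi(y)\le k(t,x,y)\le C_\tau e^{\lambda_0t}\phi(x)\phi(y),\qquad t\ge\tau,\ x,y\in\Omega.
\]
If $0<t<2t_*$, then $k(t,x,x)/\phi(x)^2$ is unbounded. In particular, \eqref{IU} holds if and only if $t_*=0$. In that case $S$ is finite and continuous on $\Sigma$, and each $q(t,\cdot,\cdot)$ extends to a positive continuous function on $\widehat\Omega\times\widehat\Omega$.
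\end{theorem}

\begin{proof}
Let $t_*<t'<t$ and $f_y=k(t,\cdot,y)/\phi(y)$. By \eqref{speed}, $\Phi_{t'}(\Omega)$ is relatively compact in $\Omega$. Since $q(t,x,y)=\E_y\,q(t-t',x,Y_{t'})$, estimates \eqref{tube2} and \eqref{qbdd} give $c\le f_y\le C$ on a ball around $0$, uniformly in $y$. By \eqref{BL},
\begin{equation}\label{gauss}
f_y(x)\le Ce^{C|x|-|x|^2/4t},\qquad x,y\in\Omega.
\end{equation}
Hence $q(2t,y,y')=e^{-2\lambda_0t}\int f_yf_{y'}\,dx$ lies between two positive constants. The Markov semigroup $Q_s$ preserves these bounds at later times.

Conversely, suppose that $q(2t,y,y)=\|q(t,y,\cdot)\|_{L^2(\pi)}^2$ is bounded. Then $\E_y|Y_t|$ is bounded, by the Cauchy--Schwarz inequality. By \eqref{tube2}, $\Phi_t(\Omega)$ is bounded, so $t\ge t_*$.

Finally let $t_*=0$. Then $\sup_{\{U=n\}}S\to0$. So $S$ is the uniform limit on $\Sigma$ of the times at which $\sigma_\theta$ reaches $\{U=n\}$, and these are finite and continuous. By \eqref{kasy}, if $y$ tends to the boundary point $\theta$ of $\widehat\Omega$, then $f_y\to e^{\lambda_0S(\theta)}H_\theta(t-S(\theta),\cdot)$. By \eqref{gauss} the convergence holds in $L^2(\Omega)$, which gives the continuous extension of $q$.
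\end{proof}

The next conditions involve only $V$.

\begin{corollary}\label{cor-expl}
\begin{enumerate}[\rm(a)]
\item If $\int^\infty V_-(r)^{-1/2}dr<\infty$, or if $\Omega$ is bounded, then $t_*=0$.
\item If $\Omega=\R^N$ and $V_+(r)=\max_{|x|\le r}V(x)$ satisfies $\int^\infty V_+(r)^{-1/2}dr=\infty$, then $S\equiv\infty$.
\end{enumerate}
In both cases $\widehat\Omega$ is a closed ball and all its boundary points are minimal. One of the two cases occurs whenever $\Omega=\R^N$ and $V$ is comparable at infinity to a radial function.
\end{corollary}

\begin{proof}
The case of bounded $\Omega$ is trivial. Otherwise, in case (a), \eqref{decay} and \eqref{speed} give $|\sigma|'\ge c\sqrt{V_-(|\sigma|/2)}$ for large $|\sigma|$. Hence $S(x)\le C\int_{|x|/2}^\infty V_-^{-1/2}dr\to0$ as $|x|\to\infty$.

In case (b), apply Harnack's inequality and the gradient estimate to $\phi$ on the ball of radius $V_+(|x|+1)^{-1/2}$ around $x$. This gives $|\nabla U(x)|\le C\sqrt{V_+(|x|+1)}$ for large $|x|$, so no gradient line blows up.

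For the last assertion note that, by convexity, $V_\pm(r)$ are attained on $\{|x|=r\}$ for large $r$. They are thus comparable.
\end{proof}

For instance, (a) applies to $V(x)=|x|^3+e^{x_1}$.

\subsection{The boundary in terms of Agmon geodesics}
Let $\Omega=\R^N$ and $V_0=(V+\lambda_0)^+$. Since $\Delta\phi(0)\le0$, we have $V_0(0)=0$. Let $d(x)$ be the distance from $x$ to $\{V_0=0\}$ in the metric $V_0\,dx^2$ of Agmon \cite{Ag}.

\begin{theorem}\label{thm-Agmon}
Let $\beta>2$. Suppose that, for large $|x|$, $V$ is of class $C^2$, $V(x)\ge c|x|^\beta$ and $|D^2V(x)|\le C|x|^{\beta-2}$. Fix $R$ large. If $d(y)>R$, all shortest paths from $y$ to $\{V_0=0\}$ cross $\{d=R\}$ at the same point $\vartheta(y)$. A sequence $y_n\to\infty$ converges in $\widehat\Omega$ if and only if $(\vartheta(y_n))$ converges.
\end{theorem}

\begin{proof}
\emph{Step 1.} We compare $U$ with $d$. Clearly $d\asymp|x|^{1+\beta/2}$ at infinity. Moreover,
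\[
d(x)=\inf_{\xi(0)=x}\int_0^\infty\Big(\frac14|\xi'|^2+V_0(\xi)\Big)dt,
\]
the infimum being approached by running almost shortest paths with speed $2\sqrt{V_0+\varepsilon}$ and then stopping. Hence $d$ is convex. For large $|x|$, such paths stay in $x+B_{|x|/4}$ up to time $\tau=c|x|^{1-\beta/2}$. Testing with $\xi(t)\pm(1-t/\tau)^+\eta$, for small $\eta\in\R^N$, gives
\[
0\le d(x+\eta)+d(x-\eta)-2d(x)\le C|x|^{\beta/2-1}|\eta|^2.
\]
So outside a ball $d$ is of class $C^{1,1}_{\rm loc}$, $|\nabla d|^2=V_0$, shortest paths are integral curves of $-\nabla d$, and $0\le\Delta d\le LV_0/d$ for some $L$. In particular $\vartheta$ is well defined. In the same region $e^{-d}$ is a supersolution and $d^{-L}e^{-d}$ is a subsolution of $\Delta-V_0$. The maximum principle yields
\[
|U(x)-d(x)|\le C\log(2+|x|),\qquad x\in\R^N.
\]

\emph{Step 2.} Let $\widetilde\Phi_t$ be the non-expansive flow of $x'\in-2\partial d(x)$. By \eqref{speed} and its analogue for $d$, we have $|\Phi_ty|+|\widetilde\Phi_ty|\le Ct^{-2/(\beta-2)}$ for $0<t\le1$, uniformly in $y$. By convexity,
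\[
\frac d{dt}|\Phi_ty-\widetilde\Phi_ty|^2\le4(U-d)(\widetilde\Phi_ty)-4(U-d)(\Phi_ty)\le C\log(2/t).
\]
Hence $\eta(s):=\sup_y|\Phi_sy-\widetilde\Phi_sy|\to0$ as $s\downarrow0$. For $s<t$,
\[
|\widetilde\Phi_ty-\widetilde\Phi_ty'|\le|\Phi_sy-\Phi_sy'|+2\eta(s),
\]
and the same holds with the two flows interchanged. So $(\Phi_ty_n)$ converges for all $t>0$ if and only if $(\widetilde\Phi_ty_n)$ does.

Write $y_n=\sigma_{\theta_n}(t_n)$. By Corollary \ref{cor-expl} and Theorem \ref{thm-IU}, $S$ is finite and continuous on $\Sigma$. Along any subsequence with $\theta_n\to\theta$ we therefore have $\Phi_ty_n\to\sigma_\theta(S(\theta)-t)$, and this limit determines $\theta$. Thus $(\Phi_ty_n)$ converges for all $t>0$ exactly when $(\theta_n)$ converges. The same argument, with small $t$, applies to $\widetilde\Phi_t$ and $\vartheta(y_n)$, because the lifetimes of the gradient lines of $d$ also tend to zero at infinity. Theorem \ref{thm-ell}(iii) completes the proof.
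\end{proof}

\subsection{A class of operators with unbounded diffusion}
The elliptic results carry over to nonradial versions of the operators in \cite{LR}.

\begin{corollary}
Let $a>0$ and $\widetilde V\ge0$ be locally H\"older continuous on $\R^N$, and let $\lambda\ge0$. Suppose that $(\widetilde V+\lambda)/a$ agrees outside a compact set with a confining convex function $V\ge0$ satisfying {\rm(a)} or {\rm(b)} of Corollary \ref{cor-expl}. Then the Martin boundary of $a\Delta-\widetilde V-\lambda$ is homeomorphic to $S^{N-1}$ and consists of minimal points. This applies to
\[
(1+\|x\|^\alpha)\Delta-\|x\|^\beta-\lambda,\qquad\alpha\ge0,\ \beta>\alpha+1,
\]
for any norm $\|\cdot\|$ on $\R^N$.
\end{corollary}

\begin{proof}
Dividing by $a$ changes neither the solutions nor the Martin kernels. The operators $\Delta-(\widetilde V+\lambda)/a$ and $\Delta-V$ both have positive Green functions, and they differ by a compactly supported potential. In this situation there is an affine homeomorphism between their cones of positive solutions which induces a homeomorphism of the Martin boundaries \cite[Thm.~3.6]{P}. Since $0>\lambda_0$, Corollary \ref{cor-expl} applies to $\Delta-V$.

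In the example, $f(r)=(r^\beta+\lambda)/(1+r^\alpha)$ is increasing and convex on some half-line $[r_0,\infty)$. We take $V(x)=f(\max\{\|x\|,r_0\})$, which is comparable to $|x|^{\beta-\alpha}$ at infinity.
\end{proof}

\appendix
\section{Diffusions with monotone drift}
The two results below are known in various forms. We prove them in the form used above.

\begin{proposition}\label{prop-A1}
Let $F(\tau,x)$ be continuous and locally Lipschitz in $x$ on a relatively open subset of $[0,\infty)\times\R^N$, with $(F(\tau,x)-F(\tau,x'))\cdot(x-x')\ge0$. Consider solutions, staying in this set, of
\[
dY=-F(\tau,Y)\,d\tau+\sqrt2\,dW,\qquad y'=-F(\tau,y).
\]
\begin{enumerate}[\rm(i)]
\item Two solutions of the first equation driven by the same $W$ have nonincreasing distance.
\item If $Y_0=y(0)$, then $\PP(|Y_\tau-y(\tau)|>\rho)\le\PP(\sqrt{2\tau}\,|Z|>\rho)$ for all $\rho>0$.
\end{enumerate}
\end{proposition}

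\begin{proof}
For (i), differentiate the squared distance. For (ii), let $f\in C_c^\infty(\R^N)$ be radial and nonincreasing. The function $G(s,\cdot)=g_{\tau-s}*f$ is also radial and nonincreasing, so $\nabla G(s,z)$ is a nonpositive multiple of $z$. By It\^o's formula and monotonicity, $G(s,Y_s-y(s))$ is a bounded submartingale. Hence $\E f(Y_\tau-y(\tau))\ge G(0,0)=\E f(\sqrt{2\tau}Z)$. Let $f$ decrease to the indicator function of $\overline B_\rho$.
\end{proof}

Inequality \eqref{wang} below is due to Wang \cite{Wa}, and its proof by coupling to Arnaudon, Thalmaier and Wang \cite{ATW}. The logarithmic gradient bound is Hamilton's \cite{H}.

\begin{proposition}\label{prop-A2}
Let $Q_t$ be the semigroup of Section \ref{sect-3} and let $f$ be Borel with $|f|\le M$. For $p>1$,
\begin{equation}\label{wang}
|Q_tf(y)|^p\le Q_t|f|^p(x)\,\exp\Big(\frac{p\,|x-y|^2}{4(p-1)t}\Big).
\end{equation}
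Moreover $t|\nabla Q_tf|^2\le2MQ_t|f|$. If $f\ge0$ and $Q_tf>0$, then $t|\nabla\log Q_tf|^2\le\log(M/Q_tf)$.
\end{proposition}

\begin{proof}
Let $Y$ start at $x$. Let $Y'$ start at $y$, with the same noise and the additional drift
\[
\eta=\frac{|x-y|}t\,\frac{Y-Y'}{|Y-Y'|},
\]
which is switched off once $Y'$ meets $Y$ or escapes. Put $R=\exp(-2^{-1/2}\int_0^t\eta\cdot dW-\frac14\int_0^t|\eta|^2ds)$. By Girsanov's theorem, under $R\,d\PP$ the process $Y'$ is the original diffusion started at $y$. In particular it does not escape. By monotonicity of $\nabla U$ we have $Y'_t=Y_t$. So $Q_tf(y)=\E[Rf(Y_t)]$, and H\"older's inequality gives \eqref{wang}.

Let $f\ge0$ and $\ell=\log(M/Q_tf)$. By \eqref{wang},
\[
\ell(x)\le p\,\ell(y)+\frac{p\,|x-y|^2}{4(p-1)t}.
\]
Minimizing over $p$ gives $\sqrt{\ell(x)}\le\sqrt{\ell(y)}+|x-y|/(2\sqrt t)$, which is the logarithmic bound. Since $\log r\le r$, it implies $t|\nabla Q_tf|^2\le MQ_tf$. For general $f$, apply this to $f^+$ and $f^-$.
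\end{proof}

\end{document}
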